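\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uH}{\underline{H}}
\newcommand{\Hom}{\mathrm{Hom}}
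\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Rigidity of Wakimoto modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wakimoto modules are the semi-infinite limits of twisted Verma modules. We
determine their Loewy structure for all untwisted affine Lie algebras and all
highest weights at rational levels above the critical level. They are rigid of
finite Loewy length, and their layers are given by the action of the
Kazhdan-Lusztig basis on Lusztig's periodic module. The multiplicities in their
heads and socles are weight multiplicities for a finite dimensional Lie algebra.
We deduce the same for the Fock modules of principal $\cW$-algebras with
non-degenerate highest weights. In rank one these are theorems of
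Bernard-Felder, Feigin-Frenkel and Feigin-Fuchs.
\end{abstract}

Let $\g$ be a simple complex Lie algebra and $\hat\g$ its affinization. For
each weight $\mu$ the free field construction of Wakimoto \cite{Wa} and of Feigin
and Frenkel \cite{FF} yields a $\hat\g$-module $M^\infty(\mu)$ with the character
of the Verma module $M(\mu)$. It resembles $M(\mu)$ in the direction of half of
the positive real roots, and the dual of $M(\mu)$ in the direction of the others.
Andersen and Lauritzen \cite{AL} studied modules of this kind for $\g$ itself,
the twisted Verma modules $M^w(\mu)$. One obtains $M^\infty(\mu)$ as a limit of
their affine analogues by letting $w$ run through longer and longer translations
(see \cite{Ar2}).

The basic question about all these modules is how their composition factors are
put together. The computations for $B_2$ at the end of \cite{AL} show that the
answer is irregular for finite $w$. The socle may be spread over several Jantzen
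layers, and the module need not be rigid. We prove that these irregularities
vanish in the limit when the level $k$ satisfies $k+h^\vee\in\Q_{>0}$, where
$h^\vee$ is the dual Coxeter number. This range contains all integrable and all
admissible levels.

Let us describe the result (Theorem \ref{thmmain}). The integral Weyl group of
$\mu$ is the affine Weyl group of a finite root system $\Phi$. Let $N$ be the
number of positive roots of $\Phi$, and let $n$ be the number of reflections
fixing $\mu$ under the dot action. Then {\it the radical and socle series of
$M^\infty(\mu)$ coincide and have exactly $2N-n+1$ layers}. The multiplicities in
all layers are coefficients in Lusztig's periodic module. For the two extreme
layers there are closed formulae of the shape
$$
\Soc\, M^\infty(\mu)\cong\bigoplus_\eta L(w_a t_{\eta-\nu}\cdot\mu)^{\dim V(\eta)_\nu}.
$$
Here $V(\eta)$ runs through the finite dimensional simple modules of the Lie
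algebra with root system $\Phi^\vee$, while $w_a$ and $\nu$ are read off from the
alcove picture. By contrast, if $N>0$ then $M(\mu)$, which has the same
composition factors, contains no simple submodule at all. In Section
\ref{SectionW} we transfer the theorem to $\cW$-algebras. This covers the Fock
modules in the blocks of all minimal series representations.

The model for these results is the description of the Fock modules of the
Virasoro algebra by Feigin and Fuchs \cite{FFu}, and its analogue for
$\widehat{\mathfrak{sl}}_2$ \cite{BF,FF}. In higher rank one has Frenkel's
determinant formula \cite{Fr1}, the composition multiplicities \cite{KT},
Arakawa's two-sided resolutions \cite{Ar2}, and Sugimoto's results on kernels of
screening operators at special levels \cite{Su}. As far as we know, the socles
and Loewy series had not been determined in general beyond rank one.

We realize $M^\infty(\mu)$ as a functor on Soergel bimodules by comparing
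deformations in codimension one, a method which comes from \cite{AJS} and
\cite{Fi1,Fi2}. The functor is a subquotient of one of the twisted support
filtrations studied by Dyer and Gobet \cite{Go}. It depends symmetrically on
{\it two} alcoves, so the wall crossing sequences which govern twisted Verma
modules in \cite{AL} are available on both sides. After translation to a special
point on both sides the functor is concentrated in a single degree. This is a
formula of Lusztig, the numerical form of a theorem of Mirkovi\'c and Vilonen
\cite{MV}. Translating back, we control the head by Xi's factorization theorem
for the lowest two-sided cell. The argument is a two-sided version of the way
baby Verma modules are obtained from the Steinberg module, and the result should
be compared with their Loewy series \cite{AK}.

\section{Notation and preliminaries}

Fix a Cartan subalgebra $\h\subset\g$ with roots $\Delta$ and positive roots
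$\Delta^+$. Let $\hat\h$ be the Cartan subalgebra of $\hat\g$, including the
central element and the derivation. The {\it real roots} are
$\beta=\bar\beta+m\delta$ with $\bar\beta\in\Delta$ and $m\in\Z$. Such a root is
positive if $m>0$, or if $m=0$ and $\bar\beta\in\Delta^+$. We write
$\beta^\vee\in\hat\h$ for its coroot and $s_\beta$ for its reflection. The
{\it dot action} is $w\cdot\mu=w(\mu+\rho)-\rho$, where $\rho$ takes the value
$1$ on all simple coroots of $\hat\g$. Throughout, the level $k$ satisfies
$k+h^\vee\in\Q_{>0}$.

\subsection{Blocks}

For a weight $\lambda$ of level $k$ let $\Delta_\lambda$ be the set of real roots
$\beta$ with $\la\lambda+\rho,\beta^\vee\ra\in\Z$. The corresponding reflections
generate a Coxeter group $W$. The orbit $W\cdot\lambda$ contains a unique
{\it dominant} weight \cite{KT}, and we take this to be $\lambda$. Thus
$\la\lambda+\rho,\beta^\vee\ra\geq0$ for all positive $\beta\in\Delta_\lambda$.
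The stabilizer of $\lambda$ is a finite standard parabolic subgroup $W_J$ with
longest element $w_J$. We let $W^J$ be the set of {\it longest} representatives
of the cosets in $W/W_J$.

The {\it block} $\cO_\lambda$ consists of the weight modules with finite
dimensional weight spaces and weights $\leq\lambda$ whose simple subquotients are
among the $L(z\cdot\lambda)$, $z\in W^J$. Its objects may have infinite length.
We denote its duality by $D$. Each $L(z\cdot\lambda)$ has a finitely generated
projective cover $P(z)$, and these generate the block.

The {\it radical} $\Rad\,M$ of a module is the intersection of its maximal
submodules, and its {\it head} is $\Hd\,M=M/\Rad\,M$. We call $M$ {\it rigid of
Loewy length $r$} if its radical and socle series are finite, exhaustive, have
$r$ non-zero layers and coincide.

\subsection{Alcoves}

We regard $\beta=\bar\beta+m\delta$ as the affine function $\bar\beta+m$ on the
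real form of $\h$. Let $E$ be the quotient of this space by the common kernel of
the $\bar\beta$ with $\beta\in\Delta_\lambda$, and let $H_\beta\subset E$ be the
zero set of $\beta$. Since $k$ is rational, every $H_\beta$ has infinitely many
parallels in this arrangement. Hence $W$ acts on $E$ as the affine Weyl group of
a finite root system $\Phi$, possibly reducible or empty. For a suitable origin
the hyperplanes are given by $\phi=m$ with $\phi\in\Phi$, $m\in\Z$. Let $\Phi^+$
consist of those $\phi$ which are positive multiples of elements of $\Delta^+$,
and put
$$N=|\Phi^+|.$$
An alcove is {\it above} the hyperplane $\phi=m$, where $\phi\in\Phi^+$, if
$\phi>m$ on it. Otherwise it is {\it below} the hyperplane.

Let $A_e$ be the alcove on which the positive roots in $\Delta_\lambda$ are
positive. The group $W$ also acts on the alcoves from the right, by
$(xA_e)y=xyA_e$. For alcoves $A,B$ define $w(A,B)\in W$ by $B=A\,w(A,B)$. Let
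$d(A,B)$ be the number of hyperplanes crossed upwards minus the number crossed
downwards in going from $A$ to $B$. We write $A\nearrow B$ if $A$ is below every
hyperplane separating it from $B$.

A point $a\in E$ is {\it special} if $\phi(a)\in\Z$ for all $\phi\in\Phi$.
Differences of special points are the integral weights of the semisimple Lie
algebra with root system $\Phi^\vee$. The translations in $W$ are the $t_\gamma$
with $\gamma\in\Z\Phi^\vee$. Let $V(\eta)$ be the finite dimensional simple
module with extremal weight $\eta$, and put
$$m_\eta(\nu)=\dim V(\eta)_\nu.$$
To a special point $a$ belong two {\it boxes}
$$
\Pi_a^\pm=\{p\in E\mid 0<\pm\phi(p-a)<1\text{ for all simple }\phi\in\Phi^+\}.
$$
Let $C_a^\pm\subset\Pi_a^\pm$ be the alcove having $a$ in its closure. Let
$w_a\in W$ be the involution which fixes $a$ and interchanges the two boxes. The
alcoves around $a$ form a coset $C_a^-W_I$ for a finite standard parabolic
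subgroup $W_I$, and we call $I$ the {\it type} of $a$. Every alcove lies in
exactly one box of each sign.

\begin{definition}\label{defz}
Let $A,B$ be alcoves and fix a sign. Let $a^\pm,b^\pm$ be the special points with
$A\subset\Pi^\pm_{a^\pm}$ and $B\subset\Pi^\pm_{b^\pm}$, and put
$\nu^\pm=b^\pm-a^\pm$. Let $X^\pm$ be the set of $\eta\in\nu^\pm+\Z\Phi^\vee$ for
which $\pm\eta$ is dominant. For $\eta\in X^\pm$ we set
$$
z_\eta^\pm=w(w_{a^\pm}A,\ t_{\eta-\nu^\pm}B).
$$
\end{definition}

For a fixed sign these elements are pairwise distinct.

\begin{lemma}\label{lemdescent}
Let $s$ be a simple reflection. If $Bs\nearrow B$, then $z^+_\eta s<z^+_\eta$. If
$B\nearrow Bs$, then $z^-_\eta s<z^-_\eta$.
\end{lemma}
\begin{proof}
The alcove $t_{\eta-\nu^+}B$ lies in the dominant cone with vertex $a^+$, and
$w_{a^+}A$ lies in the opposite cone. If the first alcove is above one of its own
walls, then the second is therefore below that wall. This gives the first claim,
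and the second is symmetric.
\end{proof}

\subsection{The periodic module}

Let $\cH$ be the Hecke algebra of $W$ over $\Z[v,v^{-1}]$ with standard basis
$H_z$ and Kazhdan-Lusztig basis $\uH_z$, normalized by $\uH_s=H_s+v$. Lusztig's
{\it periodic module} (\cite{Lu1}, \cite[\S4]{So1}) is the free
$\Z[v,v^{-1}]$-module on the alcoves with the right action
\begin{equation}\label{eqperiodic}
A\uH_s=\begin{cases}As+vA&\text{if }A\nearrow As,\\ As+v^{-1}A&\text{if }As\nearrow A.\end{cases}
\end{equation}
Let $(\cdot,\cdot)$ be the bilinear form for which the alcoves are orthonormal.
By \eqref{eqperiodic} each $\uH_s$ is self-adjoint, so the adjoint of $\uH_z$ is
$\uH_{z^{-1}}$. For a special point $a$ of type $I$ put
$$
E_a=C_a^-\uH_{w_I}=\sum_{w\in W_I}v^{N-\ell(w)}C_a^-w,\qquad
\pi=v^{-N}\sum_{w\in W_I}v^{2\ell(w)}.
$$
The polynomial $\pi$ is the same for all special points.

Let $a,b$ be special points of types $I,I'$. The longest elements of the double
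cosets in $W_I\backslash W/W_{I'}$ are the
$$
u_\eta=w(C_a^-,C_{a+\eta}^+),\qquad \eta\in b-a+\Z\Phi^\vee\text{ dominant}.
$$

\begin{proposition}[Lusztig, Xi]\label{propLX}
With this notation we have
\begin{enumerate}[i)]
\item $C_c^-\uH_{u_\eta}=\sum_\gamma m_\eta(\gamma)E_{c+\gamma}$ for all $c\in Wa$.
\item If $A\subset\Pi_a^+$ and $B\subset\Pi_b^+$, and if $y=w(C_a^-,A)$ and
$y'=w(C_b^-,B)$, then
$$\uH_{y^{-1}}\uH_{u_\eta}\uH_{y'}=\pi^2\,\uH_{z_\eta^+}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
We may treat the irreducible components of $\Phi$ separately. We work in the
extended Hecke algebra and suppress factors of length zero. By
\cite[Theorem 6.1, Proposition 8.6]{Lu2}, $\uH_{u_\eta}$ is the product of
$\uH_{w_I}$ and the central element $\sum m_\eta(\gamma)\theta_\gamma$. The
Bernstein element $\theta_\gamma$ takes $C_c^+$ to $C^+_{c+\gamma}$, because
$C_c^+\nearrow C_{c+\gamma}^+$ for dominant $\gamma$. This gives i). By
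\cite[Theorem 2.9]{Xi} there are elements $h,h'$ with
$\uH_{y^{-1}}=h\uH_{w_I}$, $\uH_{y'}=\uH_{w_{I'}}h'$ and
$\uH_{z_\eta^+}=h\uH_{u_\eta}h'$. This gives ii), since
$\uH_{w_I}\uH_{u_\eta}\uH_{w_{I'}}=\pi^2\uH_{u_\eta}$.
\end{proof}

\subsection{Soergel bimodules}\label{SectionSoergel}

Let $R$ be the symmetric algebra of $\hat\h$, with $\hat\h$ in degree $2$. Let
$R_+$ be its augmentation ideal and $Q$ its field of fractions. The
representation $\hat\h^*$ of $W$ is reflection faithful, so the results of
\cite{So2,Wi} apply. The shift $\la i\ra$ raises degrees by $i$ and multiplies
graded ranks by $v^i$. We write tensor products over $R$ by juxtaposition, and
$\Hom^\bullet$ for bimodule maps of all degrees.

Let $R_x$ be the bimodule $R$ with right action twisted by $x\in W$. Let $\B_z$
be the indecomposable Soergel bimodule attached to $z$, so that
$\B_s=R\otimes_{R^s}R\la-1\ra$. The duality $\DD=\Hom_R(-,R)$ fixes $\B_z$.
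Interchanging the two actions, $X\mapsto X^\op$, takes $\B_z$ to $\B_{z^{-1}}$.
Tensoring with $\B_z$ is left and right adjoint to tensoring with $\B_{z^{-1}}$.
We need three further facts.

\medskip\noindent{\bf Localization} (\cite[Lemma 6.10]{So2}). For a Soergel
bimodule $X$ we have $Q\otimes_RX=\bigoplus_xX_Q^x$, where $X_Q^x$ is a sum of
copies of $Q\otimes_RR_x$. Let $\p\subset R$ be a prime of height one. If $\p$ is
not generated by the coroot of a root in $\Delta_\lambda$, then $X_\p$ is the
direct sum of its intersections with the $X_Q^x$. If $\p=(\beta^\vee)$, then
$X_\p$ is a direct sum of pieces supported on the pairs $x<s_\beta x$. Such a
piece is a sum of copies of $(R_x)_\p$ and of the {\it congruence module}
$$
\{(f,g)\in(R_x\oplus R_{s_\beta x})_\p\mid f\equiv g\bmod\beta^\vee\}.
$$

\medskip\noindent{\bf Singular bimodules} (\cite[\S7]{Wi}). Let $W_I,W_{I'}$ be
finite standard parabolic subgroups with invariant rings $R^I,R^{I'}$. If $u$ is
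longest in its double coset, then
$\B_u\cong R\otimes_{R^I}{}^I\B_u^{I'}\otimes_{R^{I'}}R$ for an indecomposable
$(R^I,R^{I'})$-bimodule ${}^I\B_u^{I'}$, which is self-dual up to shift. Every
direct summand of the restriction of a Soergel bimodule is a sum of shifts of
these. We omit $I$ or $I'$ when it is empty. Since $R$ is free of finite rank over
$R^I$ and $R^{I'}$, such summands $Z,Z'$ satisfy
\begin{equation}\label{eqinduce}
\Hom^\bullet(R\otimes Z\otimes R,\ R\otimes Z'\otimes R)
=R\otimes_{R^I}\Hom^\bullet(Z,Z')\otimes_{R^{I'}}R.
\end{equation}

\medskip\noindent{\bf Positivity.} We have $\ch\B_z=\uH_z$. Let $\cE^J$ be the
graded category with objects $\B_z^J$, $z\in W^J$, and morphism spaces
$\C\otimes_R\Hom^\bullet$. It is non-negatively graded, its part of degree $0$ is
spanned by the identities, and it is generated by morphisms of degree $1$.
Indeed, $\cE^J$ depends only on $J$ and the Cartan matrix of $\Delta_\lambda$
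\cite{EW}. It is the category of extensions between the intersection cohomology
complexes of Schubert varieties in the corresponding partial flag variety
\cite{FW}. Each extension can be computed on a finite union of Schubert
varieties, and there the extension algebra is Koszul \cite[\S4.4]{BGS}. See also
\cite[\S3]{SVV}.

\section{Formal properties of Wakimoto functors}

In this section we attach a functor on Soergel bimodules to each pair of alcoves.
The connection with $\hat\g$-modules is made in Section \ref{SectionDef}.

\subsection{Definition}

For an alcove $A=xA_e$ put $R_A=R_x$. Let $X$ be a Soergel bimodule and
$Z=R_AX$. We label the components of $Q\otimes_RZ$ by alcoves, so that $Z_Q^B$
comes from $X_Q^{w(A,B)}$. Let $Z_{\leq i}\subset Z$ consist of the elements
whose component at $C$ vanishes whenever $d(A,C)>i$.

\begin{definition}
Let $\Gamma_{A,B}(X)$ be the projection of $Z_{\leq d(A,B)}$ to $Z_Q^B$, shifted
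by $\la d(A,B)\ra$. The {\it Wakimoto functor} of the pair $(A,B)$ is
$$M_{A,B}(X)=\C\otimes_R\Gamma_{A,B}(X).$$
\end{definition}

On $Z_Q^B$ the two actions of $R$ differ by an element of $W$. Hence left and
right multiplication on $X$ by elements of $R_+$ both induce zero on
$M_{A,B}(X)$.

The following lemma is also a special case of the results in \cite{Go}.

\begin{lemma}\label{lemfree}
The quotient $Z_{\leq i}/Z_{\leq i-1}$ is the direct sum of the
$\Gamma_{A,B}(X)\la-i\ra$ with $d(A,B)=i$. The $R$-module $\Gamma_{A,B}(X)$ is
free of graded rank $(A\,\ch X,B)$.
\end{lemma}
\begin{proof}
By additivity we may take $X$ to be a product of bimodules $\B_s$. Only finitely
many alcoves then occur in the computation of $R_AX$ and $A\,\ch X$. Choose an
alcove $C=cA_e$ below every hyperplane which separates two of them. On these
alcoves
\begin{equation}\label{eqfar}
d(A,B)=\ell(w(C,B))-\ell(w(C,A)).
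\end{equation}
After twisting the left action by $c^{-1}$, our filtration is therefore the
filtration of $R_{w(C,A)}X$ by the length of the support. Moreover,
$B\mapsto H_{w(C,B)}$ turns \eqref{eqperiodic} into multiplication in $\cH$. The
lemma now follows from \cite[Proposition 5.9]{So2}.
\end{proof}

In particular, all the polynomials $(A\uH_z,B)$ have non-negative coefficients.

A free $R$-module is the intersection of its localizations at the primes $\p$ of
height one. For each such $\p$ we have two lattices in $Z_Q^B$, the
{\it intersection} $Z_\p\cap Z_Q^B$ and the {\it projection} of $Z_\p$. They
agree unless $\p=(\beta^\vee)$ with $\beta\in\Delta_\lambda$.

\begin{lemma}\label{lemlocal}
The localization of $\Gamma_{A,B}(X)$ at $(\beta^\vee)$ is the intersection if
$B$ is below $H_\beta$, and the projection if $B$ is above $H_\beta$. If
$H_\beta$ separates $A$ from $B$, then the intersection is $\beta^\vee$ times the
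projection.
\end{lemma}
\begin{proof}
Only the piece of $Z_\p$ supported on $\{B,s_\beta B\}$ matters. Formula
\eqref{eqfar}, for $C$ low enough, shows that $d(A,s_\beta B)>d(A,B)$ if $B$ is
below $H_\beta$, and gives the opposite inequality otherwise. This proves the
first claim. If $H_\beta$ separates $A$ from $B$, then $w(A,B)$ is the longer
element of its pair, so only congruence modules have a component at $B$.
\end{proof}

\subsection{Symmetry, duality and wall crossing}

Let $M'_{A,B}$ be the Wakimoto functor defined with $-\Phi^+$ in place of
$\Phi^+$.

\begin{proposition}\label{propformal}
The following maps exist, are natural in $X$ and preserve degrees.
\begin{enumerate}[i)]
\item An isomorphism $M_{A,B}(X)\cong M_{B,A}(X^\op)$.
\item An isomorphism $M_{A,B}(\DD X)\cong M'_{A,B}(X)^*$.
\item For $A'\nearrow A$ and $B'\nearrow B$, with $y=w(A',A)$ and $y'=w(B',B)$,
a surjection
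$$M_{A',B'}(\B_yX\B_{y'^{-1}})\longrightarrow M_{A,B}(X).$$
\end{enumerate}
\end{proposition}
\begin{proof}
i) Put $x=w(A,B)$. Both $\Gamma_{A,B}(X)$ and $\Gamma_{B,A}(X^\op)$ are free
lattices in $X_Q^x$. The piece of $R_AX$ at $\{B,s_\beta B\}$ and the piece of
$R_BX^\op$ at $\{A,s_\beta A\}$ are the same module. Namely, both are the
localization of the $R\otimes R$-module $X$ at the generic point of the
intersection of the graphs of $x$ and $w(A,s_\beta B)$. By Lemma \ref{lemlocal}
the two lattices agree there if $A$ and $B$ are on the same side of $H_\beta$. At
each of the finitely many remaining hyperplanes they differ by a linear factor
which is independent of $X$. So they differ by a fixed homogeneous element of
$Q$. They have the same graded rank by Lemma \ref{lemfree}, and hence the
resulting isomorphism has degree zero.

ii) The projection for $\DD X$ is dual to the intersection for $X$, and
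conversely. Reversing $\Phi^+$ interchanges above and below and changes the sign
of $d(A,B)$. Now use Lemma \ref{lemlocal}.

iii) Suppose that $A\nearrow As$. Tensoring
$0\to R\la1\ra\to\B_s\to R_s\la-1\ra\to0$ with $R_A$ and $X$ gives an exact
sequence
$$
0\to R_AX\la1\ra\to R_A\B_sX\to R_{As}X\la-1\ra\to0.
$$
Taking the elements supported on $\{C\mid d(A,C)\leq i\}$ is left exact. By Lemma
\ref{lemfree} and the identity $A\uH_s=As+vA$, the Hilbert series of the three
resulting modules add up, so the sequence stays exact. We obtain a surjection
$\Gamma_{A,B}(\B_sX)\to\Gamma_{As,B}(X)$.

Now let $y=s_1\cdots s_r$ be a reduced expression. The corresponding gallery from
$A'$ to $A$ goes upwards at each step. Hence we get a surjection
$\Gamma_{A',B}(\B_{s_1}\cdots\B_{s_r}X)\to\Gamma_{A,B}(X)$, induced by a bimodule
map $\B_{s_1}\cdots\B_{s_r}\to R_y\la-r\ra$. This bimodule map vanishes on a
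complement to the summand $\B_y$, because such a complement has no component at
$y$. Thus $\Gamma_{A',B}(\B_yX)\to\Gamma_{A,B}(X)$ is onto. By i) we may argue in
the same way on the right.
\end{proof}

\section{Heads and socles}

We write $P_z$ for the functor $\Hom^\bullet(\B_z,-)$, and we use the notation of
Definition \ref{defz}.

\subsection{The regular case}

\begin{theorem}\label{thmfunctor}
Let $A$ and $B$ be arbitrary alcoves.
\begin{enumerate}[i)]
\item There is a surjection of functors
$$
\bigoplus_{\eta\in X^+}P_{z_\eta^+}\la-N\ra^{m_\eta(\nu^+)}\longrightarrow M_{A,B}
$$
which is bijective in degree $-N$ on every $\B_z$.
\item The space $M_{A,B}(\B_z)$ vanishes in degrees $>N$. In degree $N$ it has
dimension $m_\eta(\nu^-)$ if $z=z_\eta^-$ with $\eta\in X^-$, and it vanishes for
all other $z$. Every non-zero homogeneous element of $M_{A,B}(\B_z)$ is taken to
a non-zero element of degree $N$ by some morphism $\B_z\to\B_{z_\eta^-}$.
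\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{propformal} ii), statement ii) is dual to statement i) for
$M'_{A,B}$. So we only prove i). We drop the superscript $+$ from $a,b,\nu$ and
$z_\eta$. Let $I,I'$ be the types of $a,b$, and put
$$
y=w(C_a^-,A),\qquad y'=w(C_b^-,B),\qquad M^0=M_{C_a^-,C_b^-}.
$$
We have $C_a^-\nearrow A$ and $C_b^-\nearrow B$. Proposition \ref{propformal}
iii) therefore gives a natural surjection
\begin{equation}\label{eqsurj}
M^0(\B_yX\B_{y'^{-1}})\longrightarrow M_{A,B}(X).
\end{equation}
The element $y$ is longest in $W_Iy$, and $y'$ is longest in $W_{I'}y'$. Hence
$$
\B_yX\B_{y'^{-1}}=R\otimes_{R^I}T(X)\otimes_{R^{I'}}R,\qquad\text{where }
T(X)={}^I\B_y\,X\,\B^{I'}_{y'^{-1}}.
$$
The bimodule $T(X)$ is a sum of shifts of the bimodules
$Z_\eta={}^I\B^{I'}_{u_\eta}$, $\eta\in X^+$. It follows that the natural map
\begin{equation}\label{eqgen}
\bigoplus_{\eta\in X^+}\Hom^\bullet(Z_\eta,T(X))\otimes_\C M^0(\B_{u_\eta})
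\longrightarrow M^0(\B_yX\B_{y'^{-1}})
\end{equation}
is onto. We now compute the two tensor factors on the left.

By Lemma \ref{lemfree} and Proposition \ref{propLX} i), the graded dimension of
$M^0(\B_{u_\eta})$ is
$$
(C_a^-\uH_{u_\eta},C_b^-)=m_\eta(\nu)\,v^N.
$$
So this space is concentrated in degree $N$.

By adjunction and Proposition \ref{propLX} ii), the functor
$$
X\mapsto\Hom^\bullet(\B_{u_\eta},\B_yX\B_{y'^{-1}})
=\Hom^\bullet(\B_{y^{-1}}\B_{u_\eta}\B_{y'},X)
$$
is a sum of shifts of $P_{z_\eta}$ with graded multiplicity $\pi^2$. By
\eqref{eqinduce} it is also a sum of shifts of $\Hom^\bullet(Z_\eta,T(-))$ with
graded multiplicity $v^{2N}\pi^2$. The endomorphisms of degree $0$ of
$P_{z_\eta}$ are scalars, so the Krull-Schmidt theorem gives
$$
\Hom^\bullet(Z_\eta,T(-))\cong P_{z_\eta}\la-2N\ra.
$$
Composing \eqref{eqgen} with \eqref{eqsurj} we get the required surjection.

Evaluated on $\B_z$, the source of this surjection has dimension $m_\eta(\nu)$ in
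degree $-N$ if $z=z_\eta$, and dimension $0$ for all other $z$. It remains to
show that the coefficient of $v^{-N}$ in $(A\uH_{z_\eta},B)$ is at least
$m_\eta(\nu)$. Since $\uH_{y^{-1}}\in\cH\uH_{w_I}$ and
$\uH_{y'^{-1}}\in\cH\uH_{w_{I'}}$, we may write
$$
A\uH_{y^{-1}}=\sum_{c\in Wa}q_cE_c,\qquad B\uH_{y'^{-1}}=\sum_{c'\in Wb}q'_{c'}E_{c'}.
$$
The $E_c$ with $c\in Wa$ have disjoint supports, so $q_c\in\N[v,v^{-1}]$ by Lemma
\ref{lemfree}. The same holds for $q'_{c'}$. Since $C_a^-\nearrow A$, we have
$(A\uH_{y^{-1}},C_a^-)=(A,C_a^-\uH_y)=1$. Hence $q_a=v^{-N}$, and likewise
$q'_b=v^{-N}$. Moreover, $E_c\uH_{u_\eta}=\pi\,C_c^-\uH_{u_\eta}$ and
$(E_{c'},E_{c'})=v^N\pi$. The two parts of Proposition \ref{propLX} now give
$$
(A\uH_{z_\eta},B)=\pi^{-2}(A\uH_{y^{-1}}\uH_{u_\eta},\,B\uH_{y'^{-1}})
=v^N\sum_{c,c'}q_c\,q'_{c'}\,m_\eta(c'-c).
$$
All terms have non-negative coefficients, and the term $(c,c')=(a,b)$ equals
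$m_\eta(\nu)v^{-N}$.
\end{proof}

\subsection{Passage to a wall}

The rule
$$M^J_{A,B}(Z)=M_{A,B}(Z\otimes_{R^J}R)$$
defines a graded $\cE^J$-module, that is, a graded linear functor from $\cE^J$ to
vector spaces. Its value on $\B_z^J$ is $M_{A,B}(\B_z)$. We let $L_z$ be the
simple $\cE^J$-module concentrated at $\B^J_z$ in degree $0$.

Each coset $BW_J$ contains a {\it highest} alcove $B^+$, with
$B^+s\nearrow B^+$ for all $s\in J$. It also contains a {\it lowest} alcove
$B^-=B^+w_J$. From now on, data with superscript $+$ refer to the pair $(A,B^+)$,
and data with superscript $-$ refer to $(A,B^-)$.

\begin{corollary}\label{corwall}
The module $M=M^J_{A,B^+}$ has
$$
\Hd\,M\cong\bigoplus_{\eta\in X^+}L_{z_\eta^+}\la-N\ra^{m_\eta(\nu^+)},\qquad
\Soc\,M\cong\bigoplus_{\eta\in X^-}L_{z_\eta^-}\la N-\ell(w_J)\ra^{m_\eta(\nu^-)}.
$$
Its radical series and its socle series both equal its filtration by degree.
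\end{corollary}
\begin{proof}
The bimodules $R_{B^+}$ and $R_{B^-}$ are equal as $(R,R^J)$-bimodules, and
$d(B^-,A)=d(B^+,A)+\ell(w_J)$. So Proposition \ref{propformal} i) gives
$$M^J_{A,B^-}\cong M^J_{A,B^+}\la\ell(w_J)\ra.$$

By Lemma \ref{lemdescent} all the $z_\eta^\pm$ belong to $W^J$. Let
$z,z'\in W^J$. By \eqref{eqinduce}, a morphism $\B_z\to\B_{z'}$ is a sum of maps
$f\otimes r$ with $f\colon\B^J_z\to\B^J_{z'}$ and $r\in R$. As $R_+$ acts by zero,
every such morphism acts on a Wakimoto functor in the same way as some morphism
of $\cE^J$.

Theorem \ref{thmfunctor} i) for $(A,B^+)$ therefore shows that $M$ is generated
in degree $-N$. Theorem \ref{thmfunctor} ii) for $(A,B^-)$ shows that $M$
vanishes above degree $q=N-\ell(w_J)$, and that every non-zero homogeneous
element has a non-zero image in degree $q$. The theorem also gives the parts of
degree $-N$ and $q$.

Finally we use that $\cE^J$ is generated in degree $1$, as in
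\cite[Proposition 2.4.1]{BGS}. The submodule $\Rad^jM$ is spanned by the images
of the $j$-fold products of morphisms of degree $1$, so it is the part of degree
$\geq j-N$. The $j$-th term of the socle series is the common kernel of these
products, so it is the part of degree $>q-j$.
\end{proof}

\section{Deformations}\label{SectionDef}

In this section we identify Wakimoto modules with Wakimoto functors.

\subsection{The deformed block}

Let $S$ be the localization of $R$ at $R_+$. Deformed modules are modules over
$\hat\g\otimes S$ in which $h\in\hat\h$ acts on the $\mu$-weight space by
$\mu(h)+h\in S$. Note that the level is deformed as well. We have the Verma
module $M_S(\mu)$, its dual $DM_S(\mu)$ and the Shapovalov map between them. Let
$S_x=S\otimes_RR_x$. We recall what we need from Fiebig's work.

\begin{theorem}[{\cite{Fi1}, \cite[\S7]{Fi2}, \cite{Fi3}; see also \cite[\S3]{SVV}}]\label{thmFiebig}
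\leavevmode
\begin{enumerate}[i)]
\item Each $P(z)$ lifts to a projective $P_S(z)$ with a finite Verma flag. If $M$
is in the deformed block and has weight spaces which are free of finite rank,
then $\Hom(P_S(z),M)$ is free of finite rank. Its formation commutes with
localization and with the specialization $S\to\C$.
\item There is a fully faithful $S$-linear functor $\V$ from the modules in the
deformed block with a finite Verma flag to $(S,R^J)$-bimodules. It is compatible
with localization and satisfies $\V M_S(x\cdot\lambda)\cong S_x$ and
$\V P_S(z)\cong S\otimes_R\B_z^J$.
\item Localize at a prime $\p$ of height one. If $\p=(\beta^\vee)$ with
$\beta\in\Delta_\lambda$, then the blocks are the sets
$\{\mu,s_\beta\cdot\mu\}$. Otherwise they are singletons. If
$s_\beta\cdot\mu<\mu$, then the indecomposable projectives in this block are the
Verma module with highest weight $\mu$ and the projective cover of the simple
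module with highest weight $s_\beta\cdot\mu$. The functor $\V$ takes the latter
projective to a congruence module.
\end{enumerate}
\end{theorem}

In the last situation the cokernel of the localized Shapovalov map for $\mu$ is
the simple module with highest weight $s_\beta\cdot\mu$ over the residue field.
This is seen from the Kac-Kazhdan determinant.

\subsection{Deformed Wakimoto modules}

We use the Wakimoto modules of \cite[Chapter 6]{Fr2}, whose top components are
dual Verma modules for $\g$. The free field formulae are polynomial in the
highest weight and the level. They therefore define a module $M^\infty_S(\mu)$
which has free weight spaces and specializes to $M^\infty(\mu)$. The Shapovalov
map factors as
\begin{equation}\label{eqfactor}
M_S(\mu)\longrightarrow M_S^\infty(\mu)\longrightarrow DM_S(\mu).
\end{equation}

\begin{theorem}[Frenkel \cite{Fr1}]\label{thmFrenkel}
Up to a unit, the determinant of the first map in \eqref{eqfactor} on the weight
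space $\mu-\gamma$ is
$$
\prod_{\beta}\prod_{m\geq1}\big(\la\mu+\rho,\beta^\vee\ra-m+\beta^\vee\big)^{\mathcal P(\gamma-m\beta)}.
$$
Here $\mathcal P$ is Kostant's partition function, and $\beta$ runs through the
positive real roots with $\bar\beta\in\Delta^+$. The determinant of the second map
is the same product over the remaining positive real roots.
\end{theorem}

The imaginary roots contribute only units, because the level is not critical.

\subsection{The comparison}

For a deformed projective $P$ put $Z(P)=\Hom_S(\V P,S)$. By Theorem
\ref{thmFiebig} and the self-duality of $\B^J_z$, this identifies the full
subcategory of $\cO_\lambda$ on the objects $P(z)$ with the opposite of $\cE^J$.
Thus each $M\in\cO_\lambda$ defines an ungraded $\cE^J$-module
$\B_z^J\mapsto\Hom(P(z),M)$. It has the same lattice of submodules as $M$, since
the $P(z)$ are finitely generated projective generators. The module
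$L(z\cdot\lambda)$ corresponds to $L_z$.

\begin{proposition}\label{propcompare}
Let $x\in W$, $\mu=x\cdot\lambda$ and $B=xA_e$. Then $M^\infty(\mu)$ corresponds
to the $\cE^J$-module $M^J_{A_e,B}$.
\end{proposition}
\begin{proof}
Let $P=P_S(z)$ and $Z=Z(P)$. By Theorem \ref{thmFiebig} ii),
$\Hom(P,M_S(\mu))$ is the intersection of $Z$ with its generic component $Z_Q^x$
at the coset $xW_J$. The maps \eqref{eqfactor} are invertible over $Q$, so
$$U=\Hom(P,M^\infty_S(\mu))$$
is a free lattice in $Z_Q^x$.

Put $X=Z\otimes_{R^J}R$, and identify $X_Q^x$ with $Z_Q^x$ by
$m\otimes r\mapsto x(r)m$. This gives a second free lattice
$$U'=S\otimes_R\Gamma_{A_e,B}(\B_z)\subset Z_Q^x.$$
Both lattices are natural in $P$. We claim that for each prime $\p$ of height one
we have $U'_\p=\p^eU_\p$, where the integer $e$ is independent of $P$ and is zero
for almost all $\p$. It then follows that $U'=fU$ for a fixed $f\in Q$, and the
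proposition follows by specialization.

If $\p$ is not generated by an integral coroot, then both localizations equal
$Z_\p\cap Z_Q^x$. So let $\p=(\beta^\vee)$ with $\beta\in\Delta_\lambda$
positive, and put $r=\la\mu+\rho,\beta^\vee\ra$. If $r\neq0$, then the piece of
$X_\p$ at $\{x,s_\beta x\}$ equals the piece of $Z_\p$ at the two corresponding
cosets. Indeed, by Theorem \ref{thmFiebig} iii) the latter is a sum of modules of
rank one and congruence modules, and these are already stable under the right
action of $R$.

Suppose that $r>0$. Then $x^{-1}\beta$ is positive, so the function $\beta$ is
positive on $B$. Hence $B$ is above $H_\beta$ exactly when
$\bar\beta\in\Delta^+$.

If $\bar\beta\notin\Delta^+$, then the first map in \eqref{eqfactor} is
invertible at $\p$ by Theorem \ref{thmFrenkel}. So $U_\p$ is the intersection,
and so is $U'_\p$ by Lemma \ref{lemlocal}.

If $\bar\beta\in\Delta^+$, then the second map is invertible at $\p$. So
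$U_\p=\Hom(P,DM_S(\mu))_\p$, while $U'_\p$ is the projection. We compare these on
the two indecomposable projectives in Theorem \ref{thmFiebig} iii). In either
case both are lattices of rank one which contain the intersection. For the Verma
module both equal the intersection. For the other projective the intersection has
colength one in both, by the description of the cokernel of the Shapovalov map.
Hence $U_\p=U'_\p$.

There are only finitely many $\beta$ with $r\leq0$, and for these
$U_\p=Z_\p\cap Z_Q^x$ by Theorem \ref{thmFrenkel}. If $r<0$, then $H_\beta$
separates $A_e$ from $B$. Lemma \ref{lemlocal} gives $e=0$ or $e=-1$, according as
$B$ is below or above $H_\beta$. If $r=0$, then $U_\p$ is a direct summand of
$Z_\p$, and the piece of $X_\p$ at $\{x,s_\beta x\}$ is the tensor product of
$U_\p$ with a congruence module. Lemma \ref{lemlocal} gives $e=1$ or $e=0$,
according as $B$ is below or above $H_\beta$. This proves the claim.
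\end{proof}

\section{The Loewy series}

Let $\mu\in W\cdot\lambda$. Let $B^+$ and $B^-$ be the highest and the lowest of
the alcoves $xA_e$ with $x\cdot\lambda=\mu$. Define special points by
$A_e\subset\Pi^\pm_{a^\pm}$ and $B^\pm\subset\Pi^\pm_{b^\pm}$. As before, put
$\nu^\pm=b^\pm-a^\pm$, and let $X^+$, respectively $X^-$, be the set of dominant
weights in $\nu^++\Z\Phi^\vee$, respectively of antidominant weights in
$\nu^-+\Z\Phi^\vee$.

\begin{theorem}\label{thmmain}
Let $\mu$ be any weight of level $k$, where $k+h^\vee\in\Q_{>0}$.
\begin{enumerate}[i)]
\item The Wakimoto module $M^\infty(\mu)$ is rigid of Loewy length
$2N-\ell(w_J)+1$.
\item For all $z\in W^J$ we have
$$
\sum_{j\geq0}\big[\Rad^jM^\infty(\mu)/\Rad^{j+1}M^\infty(\mu):L(z\cdot\lambda)\big]\,v^{j-N}
=(A_e\uH_z,B^+).
$$
\item The head and the socle are
\begin{align*}
\Hd\,M^\infty(\mu)&\cong\bigoplus_{\eta\in X^+}L(w_{a^+}t_{\eta-\nu^+}\cdot\mu)^{\dim V(\eta)_{\nu^+}},\\
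\Soc\,M^\infty(\mu)&\cong\bigoplus_{\eta\in X^-}L(w_{a^-}t_{\eta-\nu^-}\cdot\mu)^{\dim V(\eta)_{\nu^-}}.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Proposition \ref{propcompare} with Corollary \ref{corwall}. The parts of
degree $-N$ and $N-\ell(w_J)$ are non-zero, because every integral weight occurs
in some $V(\eta)$. This gives i). The graded dimensions in Lemma \ref{lemfree}
give ii). If $B^\pm=x^\pm A_e$, then
$z_\eta^\pm=w_{a^\pm}t_{\eta-\nu^\pm}x^\pm$, and this gives iii).
\end{proof}

We can now say which simple modules have a free field realization as a submodule.

\begin{corollary}\label{corembed}
Let $z\in W^J$. Then $L(z\cdot\lambda)$ embeds in some Wakimoto module if and only
if $zA_e$ lies in the dominant cone with vertex $a^-$. Moreover, every non-zero
submodule of a Wakimoto module in $\cO_\lambda$ contains one of these simple
modules.
\end{corollary}
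\begin{proof}
Write $a=a^-$. For $\eta\in X^-$ the alcove $z_\eta^-A_e$ lies in
$w_a\Pi^-_{a+\eta}$, which is contained in the cone in question. Conversely,
suppose that $zA_e$ lies in this cone, and put $B=w_azA_e$. Then
$B\subset\Pi^-_{a+\eta}$ for an antidominant $\eta$. For $s\in J$ we have $zs<z$,
so the wall between $B$ and $Bs$ separates $B$ from $w_aA_e$. The latter alcove
lies in the dominant cone at $a$, so $B$ is below this wall. Thus $B=B^-$ for the
weight $\mu=w_az\cdot\lambda$, and we have $\nu^-=\eta$ and $z=z_\eta^-$. The last
claim holds because the socle series is finite and exhaustive.
\end{proof}

\section{Fock modules for $\cW$-algebras}\label{SectionW}

Let $\cW=\cW^k(\g)$ be the principal $\cW$-algebra, and let $H$ be the ``$-$''
Drinfeld-Sokolov reduction of \cite{FKW}. The dual $DM^\infty(\mu)$ is the
Wakimoto module built from the opposite Borel subalgebra of $\g$. Its reduction
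$$F(\mu)=H(DM^\infty(\mu))$$
is the {\it Fock module}, on which $\cW$ acts through the Miura map.

We call $\lambda$ {\it non-degenerate} if $\Delta_\lambda\cap\Delta=\emptyset$.
It may still be singular. The weights which give the minimal series in
\cite{FKW} are non-degenerate.

For such $\lambda$, Arakawa \cite[\S\S7.5--7.6]{Ar1} has proved that $H$ is exact
on $\cO_\lambda$. He has also proved that it takes $M(\mu)$, $DM(\mu)$ and
$L(\mu)$ to the Verma module, the dual Verma module and the simple module for
$\cW$ with a common highest weight. This highest weight is the central character
of $\g$ determined by $\mu|_\h$. Distinct weights in $W\cdot\lambda$ give distinct
highest weights. Indeed, at a non-critical level their restrictions to $\h$ are
distinct. These restrictions are congruent modulo $\Z\Delta$, and they have
trivial integral Weyl group for $\g$.

\begin{theorem}\label{thmW}
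Let $\lambda$ be non-degenerate and $\mu\in W\cdot\lambda$. Then $H$ induces an
isomorphism between the lattices of submodules of $DM^\infty(\mu)$ and $F(\mu)$.
In particular, $F(\mu)$ is rigid of Loewy length $2N-\ell(w_J)+1$. Its layers are
obtained by applying $H$ to the layers in Theorem \ref{thmmain} and reversing
their order.
\end{theorem}
\begin{proof}
The functor $H$ is exact and kills no simple module of the block, so it is
faithful. Let $P=P(z)$ and $\mu'\in W\cdot\lambda$. Applying $H$ to a Verma flag
of $P$ gives
$$
\dim\Hom_\cW(HP,HDM(\mu'))\leq(P:M(\mu'))=\dim\Hom(P,DM(\mu')).
$$
By faithfulness $H$ is a bijection between these two spaces. If the image of
$Hf$ lies in $HL(\mu')$, then the image of $f$ lies in $L(\mu')$, again by
faithfulness. Hence $\Hom_\cW(HP,HL(\mu'))=\Hom(P,L(\mu'))$.

Put $M=DM^\infty(\mu)$. The module $HP$ is finitely generated. Local composition
series therefore give
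$$\dim\Hom_\cW(HP,Y)\leq[Y:HL(z\cdot\lambda)]$$
for every subquotient $Y$ of $HM$. For $Y=HM$ faithfulness forces equality, and it
shows that every map $HP\to HM$ is of the form $Hf$. Now let $Y\subset HM$ be a
submodule. The inequalities for $Y$ and $HM/Y$, together with left exactness of
$\Hom$, force equality for $Y$.

Let $M'\subset M$ be the sum of the images of all maps $f\colon P(z)\to M$,
$z\in W^J$, for which $Hf$ has image in $Y$. Then $HM'\subset Y$, and the two
modules have the same composition multiplicities. Hence $Y=HM'$. Distinct
submodules of $M$ have distinct reductions, because $H$ is exact and faithful.
\end{proof}

\section{Examples}

\subsection{The $\mathfrak{sl}_2$-case}

\begin{example}
Let $\g=\mathfrak{sl}_2$, and let $\lambda$ be the highest weight of an
integrable module. Then $N=1$ and $A_e=(0,1)$. Let $s_1$ and $s_0$ be the
reflections in $0$ and $1$. For $x\in W$ the module $M^\infty(x\cdot\lambda)$ has
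three layers. It contains each $L(z\cdot\lambda)$ with $z\geq x$ once, in the
following position.
$$
\begin{array}{ll}
\text{head:}&\ell(z)-\ell(x)\text{ odd and }s_1z<z,\\
\text{middle layer:}&\ell(z)-\ell(x)\text{ even},\\
\text{socle:}&\ell(z)-\ell(x)\text{ odd and }s_0z<z.
\end{array}
$$
This is the pattern found in \cite{BF,FF}. For a singular weight only two layers
remain. Theorem \ref{thmW} gives the corresponding patterns with three and two
layers for the Virasoro algebra \cite{FFu}.
\end{example}

\subsection{The $\mathfrak{sl}_3$-case}

\begin{example}
Let $\g=\mathfrak{sl}_3$, and let $\lambda$ again be integrable. Then
$M^\infty(\lambda)$ has seven layers, and $L(\lambda)$ lies in the middle one.
Let $w_0$ be the longest element of the finite Weyl group, and let
$\varpi_1,\varpi_2$ be the fundamental weights. Here $a^+=b^+=0$, so
$$
\Hd\,M^\infty(\lambda)\cong\bigoplus_{\substack{p,q\geq0\\ p\equiv q\bmod3}}
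L(w_0t_{p\varpi_1+q\varpi_2}\cdot\lambda)^{1+\min(p,q)}.
$$
The term $p=q=0$ comes from the simple quotient of the dual Verma module in the
top component. Unlike in rank one, the multiplicities in the head and in the
socle are unbounded.
\end{example}

\begin{remark}
The rationality of the level cannot be dropped. For irrational $k$ the integral
Weyl group is finite, and the comparison in Proposition \ref{propcompare} leads to
the twisted Verma modules of a finite root system. These need not be rigid, by
the example in \cite{AL}, which is due to Stroppel. We do not determine their
socles here. Nor do we treat levels at or below the critical level, or the Fock
modules with degenerate $\lambda$.
\end{remark}

\end{document}
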